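\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{A Four-Fifths Law for the Buckling of Cylindrical Shells with a Localized Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The buckling load of an axially compressed cylindrical shell depends on the depth and size of a single localized defect in a way that has so far been mapped numerically. We determine this dependence for shallow defects in the von K\'arm\'an--Donnell model of an unbounded shell. We prove that the loss of strength scales as the $4/5$ power of the depth for every smooth localized defect whose Fourier transform does not vanish identically on the Koiter circle. This exponent differs from the classical values $1/2$ for periodic imperfections and $2/3$ for axisymmetric dimples. For Gaussian defects of any size we characterize the exact prefactor, show that it is the same for dents and bumps, and prove that buckling occurs at a symmetry-preserving saddle node. The prefactor is non-monotonic in the size, although the bifurcation never switches. The severity of a shallow defect is thus set by its spectrum on a single circle.
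\end{abstract}

\maketitle

Near a subcritical instability, the threshold of a structure responds to a small imperfection through a fractional power of its amplitude. The exponent of this power law is the basic measure of imperfection sensitivity. For an axially compressed cylindrical shell it is hard to find, because a whole circle of wavevectors becomes critical at the same load and a localized defect excites all of them.

Classical theory gives the exponent $1/2$ for periodic imperfections~\cite{koiter45} and $2/3$ for axisymmetric dimples~\cite{amazigo72,hutchinson71}. It also treats modulated short-wave imperfections~\cite{koiter78} and dimples under external pressure~\cite{amazigo71}. Under axial load, compact dimples have been studied through the localized equilibria of the perfect shell~\cite{horak,kreilos,groh} and by direct computation~\cite{gerasimidis}. In the work closest to ours, Yang and Schneider~\cite{yang} computed the threshold of one shell as a function of the depth and size of a Gaussian defect. They found non-monotonic thresholds, switches between four bifurcations, and no evident scalar that ranks the defects. To our knowledge, no asymptotic law has been established for the axial buckling load with a defect of fixed size that is localized in both directions.

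Here we prove such a law, with exponent $4/5$, for defects of arbitrary shape. For a class containing all Gaussians we also identify the exact prefactor and the bifurcation. The prefactor supplies the missing ranking at small depth, and it shows that non-monotonicity in size is present before any switching occurs. All proofs are in the Supplemental Material.

We consider a shell of thickness $t$, Poisson ratio $\nu$, and classical axisymmetric half-wavelength $l_c$. Lengths are measured in units of $l_c/\pi$ and inward deflections in units of $t/\sqrt{12(1-\nu^2)}$. We take the length and circumference to be infinite on this scale, the limit also considered in Ref.~\cite{horak}. With $x$ axial and $y$ circumferential, the von K\'arm\'an--Donnell energy of a deflection $w$ is
\begin{align}
\Pi&=\int_{\mathbb R^2}\tfrac12(\Delta w)^2+\tfrac12(\Delta\phi)^2-\lambda(w_x^2+2w_xw_{0x}),\nonumber\\
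\Delta^2\phi&=-w_{xx}-\tfrac12[w,w]-[w_0,w].
\label{energy}
\end{align}
Here $[u,v]=u_{xx}v_{yy}+u_{yy}v_{xx}-2u_{xy}v_{xy}$, and $\lambda$ is the load divided by its classical value. The stress-free defect is $w_0=\delta g$, where $\delta>0$ and $g$ is a real Schwartz function with transform $\hat g(k)=(2\pi)^{-1}\int g\,e^{-i(k_1x+k_2y)}$. The prebuckling branch is the curve of stable equilibria starting from $w=0$ at $\lambda=0$. The buckling load $\lambda_b\le1$ is the load at which this curve ends.

In the perfect shell, the wavevectors that become critical at $\lambda=1$ are $\pm P(\theta)$ on the Koiter circle,
\begin{equation}
P=\tfrac12(e_1+n),\quad n=(\cos\theta,\sin\theta),\quad \xi=P_1=\cos^2\tfrac\theta2,
\end{equation}
where $e_1=(1,0)$ is the axisymmetric mode. A prime will always denote evaluation at the antipode $\theta+\pi$, so that $\xi'=1-\xi$ and $P+P'=e_1$. We measure the defect on this circle by
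\begin{equation}
S^2=\int_0^{2\pi}\xi^3\,|\hat g(P)|^2\,|\sin\theta|\,\dd\theta .
\end{equation}

\textit{Theorem 1.} For every defect shape $g$,
\begin{equation}
\limsup_{\delta\to0}\frac{1-\lambda_b}{\delta^{4/5}}\le2\Big(\frac{9\sqrt{3\pi}}{128}S\Big)^{4/5}\le0.59\,S^{4/5}.
\label{upper}
\end{equation}
If $S>0$, then $\liminf_{\delta\to0}(1-\lambda_b)/\delta^{4/5}>0$.

A scaling argument explains the exponent. Let $h=\sqrt{(1-\lambda)/2}$. Modes within a distance $h$ of the circle have stiffness of order $h^2$, so the defect drives them with spectral amplitude $\delta/h^2$. Every antipodal pair resonates with the same axisymmetric mode~\cite{koiter45}, and the pairs together force it with strength $h(\delta/h^2)^2$. Its response occupies a spectral patch of area $h^2$ and therefore has amplitude $\delta^2/h^3$ on the shell. This axisymmetric wave softens the oblique modes that created it. The softening matches their stiffness $h^2$ when $\delta^2\sim h^5$, that is, when $1-\lambda\sim\delta^{4/5}$.

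The same feedback fixes the prefactor. As $h\to0$ with
\begin{equation}
\mu=\frac{3\lambda\delta}{32\pi h^{5/2}}
\label{mu}
\end{equation}
fixed, the deflection is described by two amplitudes. The axisymmetric amplitude $A(s)$ lives at wavevector $e_1+hs$. The oblique amplitude $B(\theta,z)$ lives at normal distance $hz$ from $P(\theta)$. They satisfy
\begin{align}
(1+s_1^2)A&=\iint B(\theta,z)B'(\theta,z-s\cdot n)\,\dd z\,\dd\theta,\nonumber\\
\Big(1+\frac{z^2}{\xi^2}\Big)B&=\mu\xi\hat g(P)+\int A(s)\overline{B'(\theta,z-s\cdot n)}\,\dd s .
\label{limit}
\end{align}
The natural norm of $u=(A,B)$ is
\begin{equation}
\|u\|^2=\int(1+s_1^2)|A|^2+2\iint\Big(1+\frac{z^2}{\xi^2}\Big)|B|^2 .
\label{norm}
\end{equation}
When $\hat g>0$ on the circle, let $\mu_*$ be the supremum of those $\mu$ for which Eq.~\eqref{limit} has a nonnegative solution of finite norm.

\textit{Theorem 2.} Suppose that $\hat g>0$ on the Koiter circle. Then $0<\mu_*<\infty$, and both defects $\pm\delta g$ obey
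\begin{equation}
\lim_{\delta\to0}\frac{1-\lambda_b}{\delta^{4/5}}=K:=2\Big(\frac{3}{32\pi\mu_*}\Big)^{4/5}.
\label{law}
\end{equation}
For small $\delta$, the prebuckling branch ends at a nondegenerate saddle node. The critical mode is simple and is even under each of the reflections $x\to-x$, $y\to-y$ that preserves $g$. Moreover, $K\ge0.47\,S_\Lambda^{4/5}$ for every $\Lambda>0$, where
\begin{equation}
S_\Lambda^2=\int_0^{2\pi}\xi^3\hat g(P)^2\frac{\Lambda\sin^2\theta}{(2+\Lambda|\sin\theta|)^2}\,\dd\theta .
\label{SL}
\end{equation}

The Gaussian defects of Ref.~\cite{yang} satisfy this hypothesis for every size $l$. With $\beta=\pi^2l^2/(2l_c^2)$, they have
\begin{equation}
S^2=4\beta^2\int_0^1\xi^3e^{-\beta\xi}\,\dd\xi .
\label{Sgauss}
\end{equation}
The prefactor $K(l)$ is continuous, and the bounds above give
\begin{equation}
K(l)\asymp\min\big\{(l/l_c)^{8/5},\,(l/l_c)^{-8/5}\big\},
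\label{size}
\end{equation}
where $\asymp$ means equality up to absolute constant factors. At small fixed depth, a defect of intermediate size is therefore worse than both a much smaller and a much larger one. All three buckle through the symmetric saddle node, called SN~I in Ref.~\cite{yang}. For any fixed size, the other three routes found there require a finite depth in this model.

The bound~\eqref{upper} peaks at $l\approx0.76\,l_c$. At a depth of one thickness, Ref.~\cite{yang} found that only sizes between $0.82\,l_c$ and $0.99\,l_c$ buckle at half the classical end-shortening. That depth lies outside our asymptotic regime, so the proximity is only indicative.

Theorem~1 also shows why no norm of the defect can rank its severity. For a Gaussian $g_0$, the shape $g=(\Delta^2+\partial_x^2)g_0$ has $S=0$, so its knockdown is $o(\delta^{4/5})$. Adding an arbitrarily small multiple of $g_0$ restores the $4/5$ law and multiplies the knockdown by a factor that diverges as $\delta\to0$.

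In conclusion, a shallow localized defect weakens a cylindrical shell through a resonance in which the entire Koiter circle feeds the axisymmetric mode. The loss of strength follows a $4/5$ law, and the single number $K$ ranks all shallow defects with a positive spectrum. Our results concern the unbounded Donnell shell and give no useful rate of convergence. They do not cover boundary effects or the switching at depths of order $t$, and $K$ is characterized and bounded but not evaluated in closed form.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{1. Problem setup}

We write $\|\cdot\|_p$ for the $L^p$ norm. The symbol $\lesssim$ hides constants independent of the parameters $h$, $\eta$, and $L$ used below.

The transform of $[u,v]$ is $(2\pi)^{-1}\int(p\times q)^2\hat u(p)\hat v(q)\,\dd p$ with $q=k-p$. Let $E$ be the Fourier multiplier $k_1^2/|k|^2$ and let $N(u,v)=(-\Delta)^{-1}[u,v]$. Then $-\Delta\phi=Ew-\frac12N(w,w)-N(w_0,w)$. We work in the energy space $X$ with
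\[
\|w\|_X=\|\rho\hat w\|_2,\qquad \rho^2=|k|^4+k_1^4/|k|^4,\qquad \rho\ge\max\{|k|^2,\,|k_1|,\,k_1^2/|k|^2\}.
\]
By Lemma~1 below, $\Pi$ is a continuous polynomial on $X$. An equilibrium is stable if its second variation is coercive on $X$.

Since $w$ is real, it suffices to consider $k_1>0$. There we write $k=rP(\theta)$, so that $r=|k|^2/k_1$ and $\dd k=\frac12k_1\,\dd r\,\dd\theta$. For a triad $k=p+q$ with $p_1,q_1>0$, direct expansion gives
\begin{equation}
r_p+r_q-r_k=\frac{(p\times q)^2}{p_1q_1k_1},\qquad 2\,p\cdot q=(r_k-r_p)p_1+(r_k-r_q)q_1 .
\label{triad}
\end{equation}
The first identity has the form of the resonance identity of the KP-II equation~\cite{bourgain}. We define
\[
k_1\hat w=\gamma V,\quad \gamma=\frac{8\pi}3,\qquad \omega^2=1+\frac{(r-1/r)^2}{4h^2},\qquad
\kappa=\tfrac13(r_p+r_q-r_k)(r_p^{-2}+r_q^{-2}+r_k^{-2})\ge0 .
\]
The quadratic part of the perfect-shell energy has symbol $k_1^2(r^2+r^{-2}-2\lambda)=4h^2k_1^2\omega^2$. Its cubic part is $-\frac12\int Ew\,N(w,w)$. Symmetrizing the latter, summing over the six sign patterns of the axial wavenumbers, and using Eq.~\eqref{triad} gives
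\begin{equation}
\frac{\Pi}{8\gamma^2h^4}=\tfrac12\|V\|^2-\tfrac13T(V,V,V)-\mu\langle F,V\rangle+\mathcal R(V),
\label{scaled}
\end{equation}
where $T$ is symmetric and real-trilinear, and
\begin{gather*}
\langle U,V\rangle=h^{-2}\,\mathrm{Re}\!\int\omega^2U\overline V,\qquad
T(V,V,V)=\frac{3}{2h^4}\,\mathrm{Re}\!\iint\kappa\,V(p)V(q)\overline{V(p+q)},\qquad
F=\frac{2\sqrt h\,k_1\hat g}{\omega^2},\\
8\gamma^2h^4\,\mathcal R=\tfrac12\big\|\tfrac12N(w,w)+N(w_0,w)\big\|_2^2-\int Ew\,N(w_0,w).
\end{gather*}
We define $Q$ by $\langle Q(U,V),Y\rangle=T(U,V,Y)$ and put $H(V)=I-2Q(V,\cdot)$. Explicitly,
\begin{equation}
h^2\omega^2Q(V,V)(k)=\tfrac12\int\kappa\,V(p)V(k-p)\,\dd p+\int\kappa\,V(k+q)\overline{V(q)}\,\dd q .
\label{Q}
\end{equation}

We use two standard inequalities. The first is the Cauchy--Schwarz bound for weighted convolutions~\cite{tao},
\begin{equation}
\iint \mathcal K(p,q)\,|a(p)b(q)c(p+q)|\le\sup_q\Big(\int \mathcal K^2\,\dd p\Big)^{1/2}\|a\|_2\|b\|_2\|c\|_2 .
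\label{CS}
\end{equation}
The second is the Schur test: a symmetric operator $\mathcal K$ with nonnegative kernel has norm at most $c$ if $\mathcal K\psi\le c\psi$ for some function $\psi>0$.

\section*{2. Estimates of the nonlinear terms}

For $\eta\le1/10$, let $\Gamma_\eta$ be the set where $\big||k|^2/|k_1|-1\big|\le\eta$.

\textit{Lemma 1.} We have $\|N(u,v)\|_2\lesssim\|u\|_X\|v\|_X$. The right side gains a factor $\eta^{1/4}$ if $\hat u$ is supported in $\Gamma_\eta$.

\textit{Proof.} We apply Eq.~\eqref{CS} to $\mathcal K=(p\times q)^2/(|k|^2\rho(p)\rho(q))$, where $k=p+q$. Since $|p\times q|=|p\times k|\le|p_1||k|+|p||k_1|$,
\begin{equation}
\mathcal K\le\frac{2p_1^2}{\rho(p)\rho(q)}+\frac{2|p|^2}{\rho(p)\rho(q)}\frac{k_1^2}{|k|^2}.
\label{split}
\end{equation}
For the first claim we may assume $|p|\le|q|$, by symmetry. The first term is then at most $2/|q|$, and its square integral is bounded. For the second term we use $|p|^4/\rho(p)^2\le(1+p_1^4/|q|^8)^{-1}$ and $\int k_1^4|k|^{-4}\dd k_2=\pi|k_1|/2$. Its square integral is at most a constant times
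\[
\frac1{\rho(q)^2}\int\frac{|p_1|+|q_1|}{1+p_1^4/|q|^8}\,\dd p_1\lesssim\frac{|q|^4+|q_1||q|^2}{\rho(q)^2}\le2 .
\]

Now let $p\in\Gamma_\eta$. The bound $|p\times q|\le|p_1||q|+|q_1||p|$ gives $(p\times q)^2\le2|p|^2|q|^2(\rho(p)+\rho(q))$, and hence $\mathcal K\le2(|p|^2+|q|^2)/|k|^2$. Thus $\mathcal K\le10$ unless $\frac12\le|p|/|q|\le2$. This region contributes $O(\eta)$ to $\int\mathcal K^2\dd p$, because $\Gamma_\eta$ has area $O(\eta)$.

In the remaining region $|q|\lesssim1$ and $|k_1|\lesssim|p|^2+|q_1|\lesssim\rho(q)$. Equation~\eqref{split} then gives
\[
\mathcal K\lesssim\frac1{|q|}+\frac{\rho(q)}{\rho(q)^2+k_2^2}.
\]
At fixed $p_2$, the admissible $p_1$ fill a set of length $O(\sqrt\eta\,|q|^2)$. For $|q|>1/4$ this follows from $2|p_1|=r\pm(r^2-4p_2^2)^{1/2}$. For $|q|\le1/4$ it follows from $|\partial r/\partial p_1|=r^2/|p|^2-2\gtrsim|q|^{-2}$. Integrating over $|p_2|\le2|q|$ yields $\int\mathcal K^2\dd p\lesssim\sqrt\eta$. \hfill$\Box$

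We have $\|w\|_X^2=2\gamma^2\int(r^2+r^{-2})|V|^2$. Hence $\|w\|_X\lesssim h\|V\|$ in general, and $\|w\|_X\lesssim(h^2/\eta)\|V\|$ if $V$ vanishes on $\Gamma_\eta$. Splitting $w$ at $\eta=h^{4/5}$, Lemma~1 gives
\begin{equation}
\|N(w,v)\|_2\lesssim h^{6/5}\|V\|\,\|v\|_X .
\label{gain}
\end{equation}
For small $h$ and bounded $\mu$ we have $\delta=O(h^{5/2})$. The term $h^{-4}\|N(w,w)\|_2^2$ is then $O(h^{2/5})$, and the terms of $\mathcal R$ containing $w_0$ are $O(h^{1/2})$. These are bounds on multilinear forms, so $\mathcal R$ and all its derivatives are $O(h^{2/5})$ on bounded sets.

Call a triad $L$-resonant if $p_1,q_1\ge1/L$ and $\omega\le L$ at each of $p$, $q$, and $k=p+q$.

\textit{Lemma 2.} The norm of $T$ is bounded as $h\to0$. Triads that are not $L$-resonant contribute $O(L^{-1/4}+h^{1/40})$ to it, even with absolute values inside the integral. For fixed $L$, resonant triads satisfy $k=e_1+O(h)$.

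\textit{Proof.} Take $\eta=h^{1/10}$. The form $T$ is a constant times $h^{-4}$ times the symmetrization of $\int Ew_1\,N(w_2,w_3)$. By Eq.~\eqref{gain}, triads with a member outside $\Gamma_\eta$ contribute $O(h^{-4}\cdot h^{11/5}\cdot h^2/\eta)=O(h^{1/10})$.

For the other triads $\kappa\lesssim1$, and we may assume $p_1\le q_1$. By Eq.~\eqref{CS}, any region contributes $O(\sup_q\sqrt J)$, where
\[
J=h^{-2}\int(\omega_p\omega_q\omega_k)^{-2}\,\dd p
\]
is integrated over that region. Let $\varpi=\max\{\omega_p,\omega_q,\omega_k\}$. We use $|r-1|\le2h\omega$, $\int\omega^{-2}\dd r\lesssim h$, and $\int_{\omega\ge L}\omega^{-2}\dd r\lesssim h/L$.

Suppose first that $p_1\ge20h\varpi$. Equation~\eqref{triad} gives $|p\cdot q|\le2h\varpi k_1$, and so $p\cdot k=r_pp_1+p\cdot q\ge p_1/2$. It also gives $(p\times k)^2\gtrsim p_1k_1^2$. At fixed $q$, the map $p\mapsto(r_p,r_k)$ therefore has Jacobian
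\[
\frac{2\,|p\times k|\,|p\cdot k|}{p_1^2k_1^2}\gtrsim p_1^{-1/2}.
\]
It is at most two-to-one, because the level sets of $r$ are circles. Hence $J\lesssim h^{-2}\iint p_1^{1/2}(\omega_p\omega_q\omega_k)^{-2}\dd r_p\,\dd r_k\lesssim1$. The part with $p_1\le1/L$ or $\varpi\ge L$ is $O(L^{-1/2})$.

Suppose next that $p_1<20h\varpi$. If $\varpi=\omega_p$, we use $\int_{p_1\le a}p_1\dd\theta\lesssim a^{3/2}$ to obtain $J\lesssim\int_{|r-1|\le\eta}(h\omega)^{-1/2}\dd r\lesssim\eta^{1/2}$. Otherwise $\omega_q\omega_k\ge\varpi\gtrsim(p_1/h)^{2/3}$, and $J\lesssim h^{1/3}\int\xi^{-1/3}\dd\theta\lesssim h^{1/3}$.

Finally, a resonant triad has $p\cdot q=O(h)$ by Eq.~\eqref{triad}, while $p$ and $q$ stay away from the origin and within $O(h)$ of the circle. Perpendicular chords from a point of a circle end at antipodes. Thus $p+q=e_1+O(h)$. \hfill$\Box$

\section*{3. The resonant limit}

Write Eq.~\eqref{limit} as $u=\mu F_0+Q(u,u)$, with $F_0=\big(0,\ \xi\hat g(P)/(1+z^2/\xi^2)\big)$. This $Q$ is associated, through the norm~\eqref{norm}, with the symmetric form
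\[
T(u,u,u)=3\,\mathrm{Re}\iiint\overline{A(s)}\,B(\theta,z)B'(\theta,z-s\cdot n).
\]
A \emph{test pair} $\varphi=(A,B)$ is continuous and compactly supported, with $B$ supported in $\{\sin\theta\ne0\}$. For small $h$, define
\[
\iota\varphi(e_1+hs)=A(s),\qquad \iota\varphi\big((1+hz/\xi)P(\theta)\big)=2\sqrt h\,B(\theta,z),
\]
and $\iota\varphi=0$ elsewhere. These formulas also let us read any $V$ in the limit variables on compact sets. We have $\dd k=h^2\dd s$ in the first chart and $\dd k=\frac12rh\,\dd z\,\dd\theta$ in the second, so $\|\iota\varphi\|\to\|\varphi\|$. We write $V\to u$ if $\limsup_{h\to0}\|V-\iota\varphi\|\le\|u-\varphi\|$ for every test pair. Inner products of convergent sequences converge.

A \emph{cutoff} $\chi$ is a test pair with values in $[0,1]$, acting by multiplication. We write $\chi\to1$ when the sets $\{\chi=1\}$ exhaust both charts. Let $T^\chi=T(\chi\,\cdot,\chi\,\cdot,\chi\,\cdot)$, with associated map $Q^\chi$. Lemma~2 implies
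\begin{equation}
\lim_{\chi\to1}\limsup_{h\to0}\|T-T^\chi\|=0 .
\label{trunc}
\end{equation}
It also shows that, for small $h$, every triad in $T^\chi$ has $k$ in the first chart and $p,q$ in the second.

If $k=e_1+hs$ and $p$ has coordinates $(\theta,z)$, then $q=P'+h(s-zP/\xi)$. Since $P\cdot n=\xi$ and $\nabla r(P')=-n/\xi'$, the coordinates of $q$ are $(\theta+\pi,\ z-s\cdot n)+O(h)$. Also $\kappa\to1$, while $\omega^2$ tends to $1+s_1^2$ and $1+z^2/\xi^2$ in the two charts. Substitution in Eq.~\eqref{Q} shows that
\begin{equation}
Q^\chi(\iota\varphi_1,\iota\varphi_2)\ \text{tends to}\ Q^\chi(\varphi_1,\varphi_2)\ \text{uniformly in the limit variables.}
\label{unif}
\end{equation}
By Lemma~2 and density, the limit form $T$ is bounded, and $V_j\to u_j$ implies $Q(V_1,V_2)\to Q(u_1,u_2)$. Finally $F\to F_0$. Indeed, the convergence is uniform on compact sets, and
\[
\|F\|^2=2\iint\frac{k_1^3|\hat g|^2}{h\omega^2}\,\dd r\,\dd\theta\to2\pi\int\xi^3|\hat g(P)|^2\dd\theta=\|F_0\|^2 .
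\]

A \emph{stable $\mu$-family} is a bounded sequence $V$, with $h\to0$, such that
\[
V=\mu F+Q(V,V)+o(1),\qquad H(V)\ge-o(1).
\]
The first relation reads $\mu F=\frac12(I+H)V+o(1)$. Pairing it with $V$ gives
\begin{equation}
\|V\|^2\le2\mu\langle F,V\rangle+o(1),\qquad \limsup\|V\|\le2\mu\|F_0\| .
\label{apriori}
\end{equation}

We now relate these families to the prebuckling branch. At fixed $\delta$, the parameter $\mu$ increases from $0$ to $\infty$ with $\lambda$. Let $\mu_b$ be its value at $\lambda_b$. For any fixed $h_0>0$ and small $\delta$, the implicit function theorem gives a stable branch of size $O(\delta)$ throughout $h\ge h_0$. For $h\le h_0$ and $\mu\le\mu_0$, a stable equilibrium in a fixed ball satisfies the first inequality of Eq.~\eqref{apriori} with error $O(h_0^{2/5})$. If $h_0$ is small, the branch therefore cannot cross the sphere $\|V\|=2\mu_0\sup_h\|F\|+1$. This has two consequences as $\delta\to0$.

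(a) If no stable $\mu$-family exists for some $\mu>0$, then $\limsup\mu_b\le\mu$.

(b) If $\mu_b\to\mu<\infty$ along a sequence, there is a stable $\mu$-family of branch points with $\inf\mathrm{spec}\,H\to0$. This holds because a bounded branch with uniformly coercive Hessian can be continued.

\textit{Lemma 3.} Stable $\mu_j$-families $V_j$ ($j=1,2$), taken along the same sequence of $h$ and with $\mu_j$ in a bounded range, satisfy $\limsup\|V_1-V_2\|\lesssim|\mu_1-\mu_2|^{1/4}$.

\textit{Proof.} Let $Y=V_1-V_2$ and $H_j=H(V_j)$. Subtracting the equations gives $\frac12(H_1+H_2)Y=(\mu_1-\mu_2)F+o(1)$. Each $H_j$ is bounded and almost nonnegative, so
\[
\|H_jY\|^2\lesssim\langle H_jY,Y\rangle+o(1)\lesssim|\mu_1-\mu_2|+o(1).
\]
The claim follows from $2Q(Y,Y)=(H_2-H_1)Y$ and $\|Y\|^2=\langle H_1Y,Y\rangle+2\langle V_1,Q(Y,Y)\rangle$. \hfill$\Box$

The next lemma adapts the method of minimal positive solutions~\cite{crandall}. It applies to the limit map $Q$ and to $Q^\chi$ on $\{\chi>0\}$, since both have nonnegative kernels.

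\textit{Lemma 4.} Let $U\ge0$ have finite norm. Suppose that $G=U-Q(U,U)\ge0$ and that $G+Q(G,G)>0$ almost everywhere. Let $|G_1|\le\tau G$ with $\tau<1$. Then the iteration $V\mapsto G_1+Q(V,V)$, started at zero, converges to a fixed point $V$. The error after $j$ steps is at most $\tau^j\|V\|$, and $\|2Q(V,\cdot)\|\le\tau$.

\textit{Proof.} Define $u_1=G$ and $u_j=\sum_{0<i<j}Q(u_i,u_{j-i})$. By induction on partial sums, $u(\sigma)=\sum\sigma^ju_j\le U$ for $0\le\sigma\le1$, and $u=\sigma G+Q(u,u)$. For $0<\sigma<1$, the function $\psi=\partial_\sigma u$ is positive and satisfies $2Q(u,\psi)\le\psi$. The Schur test gives $\|2Q(u(\sigma),\cdot)\|\le1$. Since $u(\tau)\le(\tau/\sigma)u(\sigma)$ for $\tau<\sigma<1$, we obtain $\|2Q(u(\tau),\cdot)\|\le\tau$. The iteration preserves the set $\{|V|\le u(\tau)\}$ and contracts it by the factor $\tau$. \hfill$\Box$

\textit{Lemma 5.} Suppose that a continuous positive pair $U$, possibly of infinite norm, satisfies $U\ge\mu_1|F_0|+Q(U,U)$ pointwise. Then, for each $\mu<\mu_1$ and along any sequence $h\to0$, there is a stable $\mu$-family with $H$ uniformly positive. Moreover, $\liminf_{\delta\to0}\mu_b\ge\mu_1$.

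\textit{Proof.} Choose $\vartheta<1$ with $\tau=\mu/(\vartheta^2\mu_1)<1$, and fix $\chi$. By Eq.~\eqref{unif}, on $\{\chi>0\}$ and in the limit variables,
\[
\vartheta\iota U-Q^\chi(\vartheta\iota U,\vartheta\iota U)\ge\vartheta^2\mu_1|F_0|+\vartheta(1-\vartheta)U-o(1)>\vartheta^2\mu_1|F|
\]
for small $h$. Lemma~4 gives a solution of $V=\mu\chi F+Q^\chi(V,V)$ with $\|2Q^\chi(V,\cdot)\|\le\tau$. As in Eq.~\eqref{apriori}, $\|V\|\le2\mu\|F\|$. Letting $\chi\to1$ slowly as $h\to0$ and using Eq.~\eqref{trunc}, we obtain a stable family with $H\ge1-\tau-o(1)$. By Lemma~3, every stable $\mu$-family satisfies the same bound. This excludes (b) for $\mu<\mu_1$. \hfill$\Box$

\section*{4. Proof of Theorem 1}

By Eq.~\eqref{mu}, $1-\lambda_b=2\big(3\lambda_b\delta/(32\pi\mu_b)\big)^{4/5}$. It therefore suffices to bound $\mu_b$.

\textit{Upper bound on the knockdown.} We apply Lemma~5 to
\[
U=\Big(\frac{2}{3\pi^2(1+s_1^2)},\ \frac{c(\theta)}{\sqrt\xi\,(1+z^2/\xi^2)}\Big).
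\]
Put $g_1=\xi^{3/2}|\hat g(P)|$. We use $|\sin\theta|=2\sqrt{\xi\xi'}$ and
\[
\int\frac{b(z-s\cdot n)}{1+s_1^2}\,\dd s=\frac{\pi}{|\sin\theta|}\int b,\qquad
\int\frac{\dd z}{(1+z^2/\xi^2)(1+(z-a)^2/\xi'^2)}=\frac{\pi\xi\xi'}{1+a^2}.
\]
The hypothesis of Lemma~5 then follows from
\[
c\ge\mu_1g_1+\frac{c'}3,\qquad \frac\pi2\int cc'\,|\sin\theta|\,\dd\theta\le\frac2{3\pi^2}.
\]
The choice $c=\frac98\mu_1(g_1+g_1'/3)+\eta$, with small $\eta>0$, satisfies the first condition. Its norm in $L^2(|\sin\theta|\dd\theta)$ is at most $\frac32\mu_1S+O(\eta)$. The second condition thus holds whenever $\mu_1^2S^2<16/(27\pi^3)$. This proves Eq.~\eqref{upper}, including the case $S=0$.

\textit{Lower bound on the knockdown.} Let $S>0$, so that $F_0\ne0$, and let $V$ be a stable $\mu$-family. Let $Z$ multiply by $-i$ on the disk $|k-e_1|<\sqrt h$ and by $i$ elsewhere. For fixed $L$ and small $h$, replacing $Y$ by $ZY$ reverses the sign of every $L$-resonant term of $T(V,Y,Y)$. By Lemma~2, the bound $2Q(V,\cdot)\le1+o(1)$ therefore implies $\|2Q(V,\cdot)\|\le1+o(1)$. Hence $-o(1)\le H\le2+o(1)$, and $\mu F=\frac12(I+H)V+o(1)$ gives
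\[
\langle F,V\rangle\ge\tfrac23\mu\|F_0\|^2-o(1).
\]

There are test pairs $a$ and $b$, independent of $\mu$, with $\|2Q(a,b)-F_0\|\le\|F_0\|/6$. To construct them, take $b$ purely oblique with $\overline{b'}=(1+z^2/\xi^2)\chi F_0$ and $\chi$ close to $1$. Then take $a$ purely axisymmetric, nonnegative, of unit integral, and concentrated near $s=0$. Using Eq.~\eqref{apriori},
\[
\tfrac13\mu\|F_0\|^2-o(1)\le\langle V,2Q(\iota a,\iota b)\rangle\le\|a\|\|b\|+o(1).
\]
No stable family exists for $\mu>3\|a\|\|b\|/\|F_0\|^2$, and (a) completes the proof. \hfill$\Box$

\section*{5. Proof of Theorem 2}

Multiplying $V$ by $-1$ outside the disk $|k-e_1|<\sqrt h$ is an isometry. It commutes with the reflections, changes $T$ by $o(1)$, and maps $F$ to $-F+o(1)$. All arguments for $g$ thus carry over to $-g$, and we treat only $g$.

\textit{Step 1: the positive solution.} Since $T$ is bounded, $\mu_*>0$. For $0<\mu<\mu_*$, Lemma~4 gives a positive solution $u(\mu)=\sum\mu^ju_j$ with $u_1=F_0$, $\|2Q(u,\cdot)\|\le1$, and hence $\|u\|\le2\mu\|F_0\|$.

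Take the axisymmetric function $a=[(1+s_1^2)(1+s_2^2/\Lambda^2)]^{-1}$, for which $\|a\|^2=\pi^2\Lambda/2$. Since $u\ge\mu F_0$, we have $\mu\|2Q(F_0,a)\|\le\|a\|$. The function $\int a(s)F_0(\theta,z-s\cdot n)\,\dd s$ is a Lorentzian in $z$, with mass $\pi^3\Lambda\xi^2\hat g(P)$ and width $\xi+|\cos\theta|+\Lambda|\sin\theta|$. Cauchy--Schwarz with respect to $\dd z/(1+z^2/\xi'^2)$ gives
\[
\|2Q(F_0,a)\|^2\ge2\pi^5\Lambda^2\int\frac{\xi^4\xi'\,\hat g(P)^2\,\dd\theta}{(1+|\cos\theta|+\Lambda|\sin\theta|)^2}\ge\frac{\pi^5\Lambda}2S_\Lambda^2 .
\]
Thus $\mu_*\le1/(\pi^{3/2}S_\Lambda)$, and $K\ge2(3\sqrt\pi S_\Lambda/32)^{4/5}\ge0.47S_\Lambda^{4/5}$.

By monotone convergence, $u(\mu)$ tends in norm to a solution $u_*=(A_*,B_*)$ as $\mu\uparrow\mu_*$, and $\|2Q(u_*,\cdot)\|\le1$. The first line of Eq.~\eqref{limit} gives $A_*\le C/(1+s_1^2)$.

\textit{Step 2: a spectral gap.} The operator $\mathcal M=2Q((A_*,0),\cdot)$ couples only the angles $\theta$ and $\theta+\pi$. Let $m(\theta)$ be its norm on this pair of angles. We claim that
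\begin{equation}
m_*:=\sup_\theta m(\theta)<1 .
\label{gap}
\end{equation}
For $0<\theta<\pi$, the substitution $z=\zeta\sin\theta$ gives
\[
m(\theta)=\sup\int A_*(s)\,\Phi(s_2+s_1\cot\theta)\,\dd s,\qquad \Phi(y)=\int b_1(\zeta)b_2(\zeta-y)\,\dd\zeta .
\]
The supremum is over $b_j\ge0$ with $\int(1+\zeta^2\sin^2\theta/\xi^2)b_1^2=\int(1+\zeta^2\sin^2\theta/\xi'^2)b_2^2=1$. Cauchy--Schwarz and Young's inequality give
\[
m\lesssim\sup\|\Phi\|_2\lesssim\big(\min\{\xi,\xi'\}/\sin\theta\big)^{1/2}\lesssim(\sin\theta)^{1/2}.
\]
It therefore suffices to consider $\theta$ in a compact subinterval of $(0,\pi)$.

We first show that $m$ is H\"older continuous there. Given $b_1,b_2$ admissible at $\theta_0$, replace each by $(b_j^2*J_\eta)^{1/2}$, where $J_\eta$ is a centered Gaussian probability density of width $\eta\le1$. (This averaging comes from the convexity inequality for gradients~\cite{lieb}.) By Cauchy--Schwarz, $\Phi$ does not decrease at any point. At an angle $\theta$ with $|\theta-\theta_0|=\epsilon$, the normalization integrals become $1+O(\eta^2+\epsilon)$. The square of the new derivative $\partial b_j$ is at most $\frac14b_j^2*((\partial J_\eta)^2/J_\eta)$, whose integral against $1+\zeta^2$ is $O(\eta^{-2})$. The new $\Phi$ therefore satisfies $\|\Phi\|_1\lesssim1$ and $\|\partial\Phi\|_1\lesssim1/\eta$. Changing $\theta_0$ to $\theta$ in the integral costs at most
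\[
C\int\frac{\min\{1,\epsilon|s_1|/\eta\}}{1+s_1^2}\,\dd s_1\lesssim(\epsilon/\eta)^{9/10}.
\]
Taking $\eta=\epsilon^{1/3}$ and exchanging the roles of the two angles yields $|m(\theta)-m(\theta_0)|\lesssim|\theta-\theta_0|^{3/5}$.

Next, the second line of Eq.~\eqref{limit} gives
\begin{equation}
(1+z^2/\xi^2)B_*\le D(\theta):=\mu_*\xi\hat g(P)+\frac{C}{|\sin\theta|}\int B_*'\,\dd z .
\label{D}
\end{equation}
The function $D$ is locally square integrable because $\|u_*\|<\infty$. Also $\mathcal MB_*=B_*-\mu_*F_0\le(1-\mu_*\xi\hat g/D)B_*$. The Schur test gives $1-m\gtrsim1/(D+D')$ almost everywhere. Hence $m\le1$, and $(1-m)^{-1}$ is locally square integrable. If $m(\theta_0)=1$, then $(1-m)^{-2}\gtrsim|\theta-\theta_0|^{-6/5}$, which is not integrable. This proves Eq.~\eqref{gap}.

\textit{Step 3: stability below $\mu_*$.} For almost every angle, $B_*=(I-\mathcal M)^{-1}\mu_*F_0$. By Eq.~\eqref{gap}, $D$ is therefore locally bounded. The coefficients satisfy $u_j\le\mu_*^{-j}u_*$. They are continuous by induction: use continuity of translations in $L^2$ for the first component, and dominated convergence with Eq.~\eqref{D} for the second. Hence $u(\mu_1)$ is continuous for every $\mu_1<\mu_*$, and Lemma~5 gives $\liminf\mu_b\ge\mu_*$.

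The families constructed in Lemma~5 converge to $u(\mu)$. Indeed, each iterate in Lemma~4 converges to the corresponding limit iterate, and the rate $\tau^j$ is uniform. Lemma~3 then shows that any stable $\mu$-family is asymptotically within $O(|\mu-\mu_*|^{1/4})$ of a sequence converging to $u_*$.

\textit{Step 4: the Hessian near $u_*$.} Let $V\to u_*$. Split $V=V_A+V_B$ with $V_A\to(A_*,0)$ and $V_B\to(0,B_*)$. Put $\mathcal M_h=2Q(V_A,\cdot)$ and $\mathcal C_h=2Q(V_B,\cdot)$. We claim that
\begin{equation}
\limsup\|\mathcal M_h\|\le m_*,\qquad \mathcal C_hY\ \text{has a convergent subsequence whenever $Y$ is bounded.}
\label{compact}
\end{equation}
Up to arbitrarily small errors in operator norm, we may replace $Q$ by $Q^\chi$, and $A_*$, $B_*$ by smaller nonnegative test functions $a$, $b$.

For $m_1>m_*$, let $\psi=\sum_{j\ge0}[2Q(a,\cdot)/m_1]^j(1+z^2/\xi^2)^{-1}$. This series converges locally uniformly, by Eq.~\eqref{gap} and the estimate used in Eq.~\eqref{D}. Its sum is continuous and positive, and $2Q(a,\psi)\le m_1\psi$. Equation~\eqref{unif} and the Schur test give the first claim.

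In the limit variables, $Q^\chi(\iota b,\cdot)$ is an integral operator on a fixed compact set. Its kernel converges uniformly to a continuous function, which is built from $b$ with argument $z-s\cdot n$. The Arzel\`a--Ascoli theorem and a diagonal argument give the second claim.

\textit{Step 5: no stable family just above $\mu_*$.} Suppose that stable $\mu_j$-families exist for a sequence $\mu_j\downarrow\mu_*$. Since $F_0\ge0$, we may replace $F$ by $|F|$. Lemma~3, applied to $V$ and $\overline V$, then allows us to take $V$ real. Write $V=V_+-V_-$ with $V_\pm=\max\{\pm V,0\}$.

If $V_-\to0$ along a subsequence of one family, then $V_+=\mu_j|F|+Q(V_+,V_+)+o(1)$. By induction, each iterate of $Y\mapsto\mu_j|F|+Q(Y,Y)$ started at zero lies below $V_+$, up to an error that vanishes in norm. The limit iterates are thus bounded as well as increasing. They converge to a nonnegative solution at $\mu_j>\mu_*$, which is impossible.

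So $\|V_-\|$ stays away from zero along each family. Pairing the equation with $V_-$ and dropping nonnegative terms gives
\[
\|V_-\|^2\le2T(V_+,V_-,V_-)+o(1).
\]
From the $j$th family choose one member, with $h$ so small that the error is at most $\|V_-\|^2/j$. By Step~3, we can also arrange that the chosen members converge to $u_*$, and then so do their positive parts. For $Y=V_-/\|V_-\|$, Eq.~\eqref{compact} gives
\[
1\le m_*+\langle\mathcal C_hY,Y\rangle+o(1).
\]
Now $Y$ is supported where $V\le0$, while $V\to u_*>0$. On each compact set the measure of this support tends to zero, so $\langle\iota\varphi,Y\rangle\to0$ for every test pair. By Eq.~\eqref{compact}, $\langle\mathcal C_hY,Y\rangle\to0$ along a subsequence, contradicting $m_*<1$. Statement (a) now gives $\limsup\mu_b\le\mu_*$, which proves Eq.~\eqref{law}.

\textit{Step 6: the saddle node.} Choose branch points as in (b). By Step~3 they converge to $u_*$. If $\|Y\|=1$ and $HY\to0$, then $Y=(I-\mathcal M_h)^{-1}\mathcal C_hY+o(1)$. By Eq.~\eqref{compact}, a subsequence converges to a unit vector $\psi$ with $2Q(u_*,\psi)=\psi$. Therefore
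\[
1=2T(u_*,\psi,\psi)\le2T(u_*,|\psi|,|\psi|)\le1 ,
\]
so $|\psi|$ is also an eigenvector. Since $B_*>0$, either component of $|\psi|$ being nonzero makes the other positive almost everywhere. Thus $|\psi|>0$.

Equality in the terms containing $B_*$ forces both components of $\psi$ to have one common constant phase. Equality in the term containing $A_*$ forces this phase to be $0$ or $\pi$. Hence $\psi=\pm|\psi|$, and no two such eigenvectors are orthogonal. The exact Hessian, which is $H+o(1)$, thus has one simple eigenvalue tending to zero, and the rest of its spectrum is uniformly positive. We normalize its eigenvector to converge to $\psi>0$.

Keep $h$ fixed in the norm and increase the load by $h^2\epsilon$. This adds $-\frac14\epsilon\langle V,V\rangle_0+O(h^2)$ to Eq.~\eqref{scaled}, where $\langle\cdot,\cdot\rangle_0$ is the inner product without the weight $\omega^2$. Since $\langle u_*,\psi\rangle_0>0$, the implicit function theorem applies in a neighborhood of fixed size. There the equilibria form a single smooth curve, with uniformly bounded derivatives, parametrized by the displacement $\sigma$ along the critical eigenvector. Differentiating the equilibrium equation twice gives
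\[
\partial_\sigma\epsilon(0)\to0,\qquad
\partial_\sigma^2\epsilon(0)\to-\frac{4\,T(\psi,\psi,\psi)}{\langle u_*,\psi\rangle_0}<0 .
\]
The load therefore has a nondegenerate maximum at $\sigma=o(1)$. On this curve the Hessian is singular exactly where $\partial_\sigma\epsilon=0$, so this saddle node is the end of the prebuckling branch.

Finally, the branch inherits any reflection symmetry of $g$, by local uniqueness. The simple critical mode is then even or odd. The two reflections act by $V(k)\mapsto V(k_1,-k_2)$ and $V(k)\mapsto\overline{V(k_1,-k_2)}$, and both preserve positivity. A mode converging to $\psi>0$ cannot be odd. \hfill$\Box$

\section*{6. Gaussian defects}

A Gaussian of size $l$ is $g=e^{-(x^2+y^2)/(2\beta)}$ in our units. Since $|P|^2=\xi$, we have $\hat g(P)=\beta e^{-\beta\xi/2}>0$. Substituting $|\sin\theta|\,\dd\theta=2|\dd\xi|$ on each half of the circle gives Eq.~\eqref{Sgauss}. In particular, $S\asymp\min\{\beta,\beta^{-1}\}$.

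In Eq.~\eqref{SL}, take $\Lambda=1+\sqrt\beta$ and keep only the range $\frac14\le\xi\max\{1,\beta\}\le\frac12$. There $\Lambda|\sin\theta|\asymp1$, and so $S_\Lambda\gtrsim\min\{\beta,\beta^{-1}\}$. Theorems~1 and~2 now give Eq.~\eqref{size}.

The coefficients $u_j$ increase with $\hat g$ and are homogeneous of degree $j$ in it. Hence $K$ is monotone in $\hat g$ and homogeneous of degree $4/5$. Gaussians of nearby sizes have transforms whose ratio on the circle is uniformly close to one. Thus $K(l)$ is continuous, and by Eq.~\eqref{size} it attains its maximum at a finite positive size.

Differentiating Eq.~\eqref{Sgauss} shows that $S$ is stationary exactly when $12\sum_{j\ge0}\beta^j/(j+4)!=1$. The left side increases with $\beta$. The unique root is $\beta\approx2.84$, which corresponds to $l\approx0.76\,l_c$.

\end{document}
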